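# Sparse Proximal Splitting Meets Optimal Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Variance reduced three operator splitting (VR-TOS) minimizes a smooth finite sum plus several proximal terms. Its sparse variant updates only the blocks that meet the sampled gradient. Pedregosa, Fatras and Casotto proved an $O(1/t)$ rate for the dense method and conjectured it for the sparse one. We prove this conjecture for the unmodified iteration, with a wider range of step sizes. We then determine the best rate available to any method that uses such local information. Consider $n$ convex $L_\psi$-smooth losses, a block separable proximal term, a $\beta$-Lipschitz proximal term, and an initial distance $R$ to a solution. For every sparsity pattern, the minimax error after $t\gtrsim n\log\log n$ oracle calls is
$$\Theta\Big(\frac{nL_\psi R^2}{t^2}+\frac{\tau\beta R}{t}\Big),$$
where $\tau$ is the fractional covering number of the supports. An accelerated version of Sparse VR-TOS attains this rate.

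## 1 Introduction

Penalties such as total variation and the overlapping group lasso are sums of terms with cheap proximal operators. The three operator splitting of Davis and Yin (2017) treats these terms separately. Pedregosa et al. (2019) combined it with variance reduction to obtain VR-TOS.

On large sparse datasets, the relevant version of their method is Sparse VR-TOS. Their $O(1/t)$ theorem does not cover it. For this variant they obtained an $O(1/\sqrt t)$ bound on a fixed point residual, and left the $O(1/t)$ rate as a conjecture.

The difficulty is that different blocks are updated at different random times. Averaging the values computed for each block introduces an error of order $1/\sqrt t$. A non-smooth term that couples the blocks passes this error on to the objective.

Our **main contribution** is a proof of the conjecture, together with the optimal rate for sparse proximal splitting. The remainder is arranged as follows.

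- *Method.* §2 recalls Sparse VR-TOS, specifies its output, and introduces an accelerated variant.
- *Analysis.* After a review of related work in §3, §4 states the $O(1/t)$ rate, a sharper linear rate, the accelerated rate and the matching lower bound.
- *Proofs.* These are given in the supplementary material.

### 1.1 Definitions and notation

For $M$ positive definite, let $\|x\|_M^2=\langle x,Mx\rangle$ and
$$\operatorname{prox}^M_{\gamma h}(y)=\arg\min_z\Big\{h(z)+\tfrac1{2\gamma}\|z-y\|_M^2\Big\}.$$
We omit $M$ when $M=I$. The restriction of $x$ to a block $B$ is $[x]_B$. We write $\mathbb E_k$ for expectation conditional on everything before iteration $k$. The symbols $\lesssim$ and $\gtrsim$ hide universal constants only.

## 2 Methods

The problem is
$$\min_{x\in\mathbb R^p}\ \mathcal P(x):=f(x)+g(x)+h(x),\qquad f=\frac1n\sum_{i=1}^n\psi_i+\omega. \tag{OPT}$$
The functions $\psi_i,\omega$ are smooth, and $g,h$ are accessed through proximal operators. We assume that $g=\sum_Bg_B$ and $\omega=\sum_B\omega_B$ are separable over a partition $\mathcal B$ of the coordinates. No separability is required of $h$.

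- *Extended support.* Each $\psi_i$ depends only on a known nonempty set of blocks $T_i\subseteq\mathcal B$, and these sets cover $\mathcal B$. The projection onto the coordinates in $T_i$ is $P_i$.
- *Reweighting.* Indices are drawn independently with probabilities $\pi_i>0$. Let $d_B=1/\Pr(B\in T_i)$ and $d=\max_Bd_B$. Let $D$ be the diagonal matrix equal to $d_BI$ on block $B$, so that $\mathbb EP_i=D^{-1}$.
- *Sampled function.* Let $\xi_i=\psi_i/(n\pi_i)+\sum_{B\in T_i}d_B\omega_B$, so that $\mathbb E\xi_i=f$.

### 2.1 Sparse VR-TOS

Both algorithms below use the following step. Here $i=i_k$ is the sampled index and $v_k=P_iv_k$ is a gradient estimate:
$$\begin{aligned}
z_k&=\operatorname{prox}^{D^{-1}}_{\gamma h}(y_k),\\
[x_k]_B&=\operatorname{prox}_{\gamma d_Bg_B}([2z_k-y_k-\gamma v_k]_B)\qquad(B\in T_i),\\
y_{k+1}&=y_k+P_i(x_k-z_k).
\end{aligned}\tag{1}$$
The other blocks of $x_k$ keep their previous values, starting from any $x_{-1}\in\operatorname{dom}g$. They have no effect on $y_k$ or $z_k$. The dual iterate is $u_k=D^{-1}(y_k-z_k)/\gamma\in\partial h(z_k)$.

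> **Algorithm 1: Sparse VR-TOS** (Pedregosa et al., 2019)
>
> Input: $y_0$, $\gamma>0$, and memory terms $\alpha_{j,0}=P_j\alpha_{j,0}$. Sampling is uniform. For $k=0,1,\dots$:
>
> 1. Perform (1) with $v_k=\nabla\xi_i(z_k)-\alpha_{i,k}+P_iD\bar\alpha_k$, where $\bar\alpha_k=\frac1n\sum_j\alpha_{j,k}$.
> 2. Set $\alpha_{j,k+1}=\nabla\psi_j(z_k)$ for $j$ in a random set $J_k$, and keep the other memory terms.

Conditionally on the past, each $j$ must belong to $J_k$ with probability $q/n>0$. This is the $q$-memorization of Hofmann et al. (2015), which includes SAGA-like and SVRG-like updates. Dense VR-TOS is the case $T_i=\mathcal B$.

**Output.** Let $\bar x_t,\bar z_t,\bar u_t$ be the averages over $k=0,\dots,t-1$. We also use a *closing step* $\Pi_\lambda$, applied once at the cost of one pass over the data:
$$[\Pi_\lambda(z)]_B=\operatorname{prox}_{\lambda d_B^2g_B}\big([z-\lambda D^2\nabla f(z)]_B\big).$$

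The average $\bar x_t$ can always be maintained sparsely, by recording when each block last changed. The same holds for $\bar z_t$ if $h$ is separable over small groups, which may differ from the blocks. If instead $z_k$ is computed in full, averaging it does not change the order of the cost.

### 2.2 Accelerated Sparse VR-TOS

Choose an integer epoch length $m\ge d$ and a step size cap $\bar\gamma\in(0,\infty]$. With $L$ as in Assumption 1 below, define
$$A_0=\min\Big\{\bar\gamma,\frac1{20mL}\Big\},\qquad
\gamma_\ell=\min\Big\{\bar\gamma,\sqrt{\frac{A_{\ell-1}}{20mL}}\Big\},\qquad
A_\ell=A_{\ell-1}+m\gamma_\ell. \tag{2}$$
The steps are nondecreasing, and $\gamma_1=A_0$. Epoch $\ell$ consists of the iterations $I_\ell=\{(\ell-1)m,\dots,\ell m-1\}$.

> **Algorithm 2: Accelerated Sparse VR-TOS**
>
> Input: $y_0,\pi,m,\bar\gamma,S$. Set $w_0=z_0=\operatorname{prox}^{D^{-1}}_{\gamma_1h}(y_0)$. For $\ell=1,\dots,S$:
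>
> 1. Compute $\nabla f(w_{\ell-1})$.
> 2. For $k\in I_\ell$, perform (1) with $\gamma=\gamma_\ell$ and
> $$v_k=\nabla\xi_i(\phi_k)-\nabla\xi_i(w_{\ell-1})+P_iD\nabla f(w_{\ell-1}),\qquad \phi_k=\frac{A_{\ell-1}w_{\ell-1}+m\gamma_\ell z_k}{A_\ell}.$$
> 3. Set $A_\ell w_\ell=A_{\ell-1}w_{\ell-1}+\gamma_\ell\sum_{k\in I_\ell}z_k+\gamma_\ell D(y_{\ell m}-y_{(\ell-1)m})$.
>
> Return $\bar z=\big(A_0z_0+\sum_\ell\gamma_\ell\sum_{k\in I_\ell}z_k\big)/A_S$ and $\tilde x=\Pi_{\gamma_S^2/A_S}(\bar z)$.

Only the blocks of $\phi_k$ in $T_i$ are needed, so the inner iterations are as sparse as those of Algorithm 1. The snapshots $w_\ell$ need not be feasible, since they are only passed to the smooth terms.

### 2.3 Extension to an arbitrary number of proximal terms

For a penalty $\sum_jg_j$, use the consensus formulation of Pedregosa et al. (2019, §2.2). Each $g_j$ receives its own copy of $x$, the function $f$ is evaluated at the mean of the copies, and $h$ constrains them to agree. The scaled proximal operator of $h$ is then a coordinate-wise weighted mean. Both algorithms therefore apply with sparse updates and sparse averaging.

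## 3 Related work

Table 1 lists the closest results.

| Method | Proximal terms | Sparse analysis | Convex rate |
|---|---|---|---|
| VR-TOS (Pedregosa et al., 2019); Salim et al. (2022) | several | no | $O(1/t)$ |
| Sparse VR-TOS (Pedregosa et al., 2019) | several | yes | $O(1/\sqrt t)$, residual |
| VRADA (Song et al., 2020) | one | no | $O(n/t^2)$ |
| Algorithm 1 (this analysis) | several | yes | $O(1/t)$ |
| Algorithm 2 (this work) | several | yes | $O(n/t^2+\tau/t)$ |

*Table 1: Variance reduced methods for convex finite sums. The accelerated rates hold after $O(\log\log n)$ passes.*

Mishchenko and Richtárik (2019) and Salim et al. (2022) extend variance reduced splitting to many non-smooth terms and to linear operators, with dense updates. Lemma 3 below is a sparse version of the Davis–Yin identity used by Salim et al.

Alacaoglu et al. (2020) prove an $O(1/t)$ expected gap for a primal-dual coordinate method, assuming exact partial derivatives and separable $h$. Averaging an iterate that is held fixed between updates, as in Theorem 2, appears in their work.

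Zhou et al. (2021) accelerate sparse SVRG for smooth unconstrained problems, using a different correction from ours. Algorithm 2 borrows the variance cancellation of Allen-Zhu (2017), the two-point coupling of Zhou et al. (2018), and the weight schedule of Song et al. (2020). The factor $D$ in its snapshot is analogous to the extrapolation of Fercoq and Richtárik (2015). For full gradient primal-dual methods, rates of the form $1/t^2+1/t$ were obtained by Chen et al. (2014).

Our lower bound adapts the randomly rotated alternating chains of Woodworth and Srebro (2016), the local smoothing of Guzmán and Nemirovski (2015), and the direct sums of Lan and Zhou (2018). The dependence on the sparsity pattern comes from weighting these constructions by a fractional packing.

## 4 Analysis

The results are of three kinds:

- Algorithm 1 converges at rate $O(1/t)$ for every $\gamma<1/(2L)$ (Theorems 1 and 2). This includes the step size $1/(3L)$ of the conjecture.
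- Its linear rate depends additively on conditioning and sparsity (Theorem 3).
- Algorithm 2 attains the minimax rate (Theorems 4 and 5).

**Assumption 1: Regularity.** Each $\psi_i$ is convex and $L_\psi$-smooth, and $\omega$ is convex and $L_\omega$-smooth. The functions $g,h$ are proper, closed and convex. We fix a positive $L\ge L_\psi/(n\min_i\pi_i)+dL_\omega$. For uniform sampling, the right side is the constant $L_f$ of Pedregosa et al. (2019).

**Assumption 2: Existence of a saddle point.** There are $x^\star$, $u^\star\in\partial h(x^\star)$ and $s^\star\in\partial g(x^\star)$ with $\nabla f(x^\star)+s^\star+u^\star=0$. This holds at every minimizer if the relative interiors of $\operatorname{dom}g$ and $\operatorname{dom}h$ intersect.

We use the following **extra notation**. Let $\mathcal P^\star=\mathcal P(x^\star)$ and $y^\star_\gamma=x^\star+\gamma Du^\star$. Define
$$\Delta_g(x)=g(x)-g(x^\star)-\langle s^\star,x-x^\star\rangle,$$
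and define $\Delta_f,\Delta_h$ in the same way with $\nabla f(x^\star),u^\star$. These three functions are convex and nonnegative, and their sum is $\mathcal P-\mathcal P^\star$.

The Lagrangian is $\mathcal L(x,u)=f(x)+g(x)+\langle x,u\rangle-h^*(u)$. For a nonempty bounded set $\mathcal C\subseteq\operatorname{dom}g\times\operatorname{dom}h^*$, put
$$\operatorname{Gap}_{\mathcal C}(x',u')=\sup_{(x,u)\in\mathcal C}\{\mathcal L(x',u)-\mathcal L(x,u')\},$$
$$\Omega=\gamma^2\|Du^\star\|^2+\sup_{(x,u)\in\mathcal C}\{\|x-x^\star\|^2+\gamma^2\|Du\|^2\}.$$
For Algorithm 1, set
$$H_k=\frac1{2nL}\sum_j\|\alpha_{j,k}-\nabla\psi_j(x^\star)\|^2,\qquad V_k=\|y_k-y_\gamma^\star\|^2+\frac{2\gamma n}{q}H_k,$$
and let $\eta=1-\sqrt{2\gamma L}$ and $K=V_0/\eta$. At $\gamma=1/(3L)$ we have $\eta>1/6$.

**Sublinear convergence.**

**Theorem 1.** *Run Algorithm 1 with $\gamma<1/(2L)$ for $t\ge d$ iterations, and let $\tilde x_t=\Pi_{\gamma/t}(\bar z_t)$. Then*
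$$\mathbb E\operatorname{Gap}_{\mathcal C}(\tilde x_t,\bar u_t)\le\frac{15K+\Omega}{\gamma t}.$$
*If $h$ is $\beta$-Lipschitz, then*
$$\mathbb E\mathcal P(\tilde x_t)-\mathcal P^\star\le\frac{11K+2\gamma^2d^2\beta^2}{\gamma t}.$$
*If instead $g$ is $\beta$-Lipschitz, the last bound holds for $\bar z_t$.*

Apart from its role in $L$, the matrix $D$ enters the gap bound only through dual variables. Moreover, the supremum is inside the expectation, whereas Theorem 1 of Pedregosa et al. (2019) fixes the comparison point.

The plain ergodic iterate also has the conjectured rate, with a larger constant. Computing it requires neither a closing step nor any block of $z_k$ outside $T_{i_k}$.

**Theorem 2.** *Let $K'=K+\|x_{-1}-z_0\|^2_{D^{-1}}$. For $\gamma<1/(2L)$ and all $t\ge1$, Algorithm 1 satisfies*
$$\mathbb E\operatorname{Gap}_{\mathcal C}(\bar x_t,\bar u_t)\le\frac{40d^2K'+\Omega}{\gamma t}+\frac{(d-1)\Delta_g(x_{-1})}{t}.$$
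*If $h$ is $\beta$-Lipschitz, the same bound holds for $\mathbb E\mathcal P(\bar x_t)-\mathcal P^\star$ with $2\gamma^2d^2\beta^2$ in place of $\Omega$.*

**Linear convergence.**

**Theorem 3.** *Let $f$ be $\mu$-strongly convex and $h$ be $L_h$-smooth. For $\gamma<1/(2L)$, Algorithm 1 satisfies*
$$\mathbb E\|z_t-x^\star\|^2\le d(1-\rho)^tV_0,\qquad \frac1\rho=\max\Big\{\frac n{\eta q},\ \frac1{\eta\gamma\mu}+\frac{\gamma d^2L_h}{2}\Big\}.$$

**Optimal convergence.**

**Theorem 4.** *Let $R\ge\|y_0-x^\star\|$ and $\Lambda\ge\|Du^\star\|$. Run Algorithm 2 for $S\ge4\lceil\log_2\log_2(4m)\rceil$ epochs, and let $t=mS$. Then*
$$\mathbb E\sup_{\|Du\|\le\Lambda}\mathcal L(\tilde x,u)-\mathcal P^\star\lesssim\frac{mLR^2}{t^2}+\frac{R^2}{\bar\gamma t}+\frac{\bar\gamma\Lambda^2}{t}.$$
*Suppose also that $\Lambda\ge d\beta$. The same bound holds for $\mathbb E\mathcal P(\tilde x)-\mathcal P^\star$ if $h$ is $\beta$-Lipschitz, and for $\mathbb E\mathcal P(\bar z)-\mathcal P^\star$ if $g$ is $\beta$-Lipschitz.*

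The choice $\bar\gamma=R/\Lambda$ gives the rate $mLR^2/t^2+\Lambda R/t$. If $h=0$, one can take $\Lambda=0$ and $\bar\gamma=\infty$, and only the first term remains.

To discuss optimality, fix the supports $T_i$ and costs $c_i\ge1$, for example $c_i=1$ or $c_i=|T_i|$. An algorithm may make three kinds of calls, choosing indices, points and step sizes adaptively and at random:

- evaluate $\psi_i$ and $\nabla\psi_i$ at a point, at cost $c_i$;
- evaluate a proximal operator of $g_B$ for every $B\in T_i$, at total cost $c_i$;
- evaluate a proximal operator of $h$, with one step size per block, at cost $1$.

Let $C=\sum_ic_i$ be the cost of a pass. The *fractional covering number* is
$$\tau=\min\Big\{\sum_ic_i\theta_i:\ \theta\ge0,\ \sum_{i:B\in T_i}\theta_i\ge1\text{ for all }B\Big\}\le C. \tag{3}$$
Fix $L_\psi,\beta,R>0$. Consider the instances of (OPT) satisfying Assumption 1 with these supports, $\omega=0$, a $\beta$-Lipschitz $h$, and a minimizer of norm at most $R$.

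**Theorem 5 (Minimax rate).** *For every choice of supports and costs, let*
$$\mathcal R(t)=\frac{C^2L_\psi R^2}{nt^2}+\frac{\tau\beta R}{t}.$$

*(a) If $t\ge44C\lceil\log_2\log_2(8C)\rceil$, Algorithm 2 with suitable parameters has expected cost at most $t$ and expected objective error $\lesssim\mathcal R(t)$ on every instance.*

*(b) If $t\ge C$ and the blocks have sufficiently large dimension, every randomized algorithm with expected cost at most $t$ has expected objective error $\gtrsim\mathcal R(t)$ on some instance.*

### 4.1 Discussion

**The role of sparsity.** With unit costs, $C=n$ and Theorem 5 gives the rate in the abstract. The smooth term does not depend on the pattern. The number $\tau$ equals $1$ for dense supports and $n$ for disjoint ones. It never exceeds the value of $d$ under uniform sampling, and it can be much smaller. For example, if $T_1=\mathcal B$ and some block belongs to no other support, then $d=n$ but $\tau=1$.

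**Comparison of linear rates.** Let $\kappa=L/\mu$ and $\gamma=1/(3L)$. Theorem 3 of Pedregosa et al. (2019) gives $1/\rho=\max\{4n/q,\ 3d^3(1+L_h/(3L))^2\kappa\}$. Our bound is $1/\rho\le\max\{6n/q,\ 18\kappa+d^2L_h/(6L)\}$, and it needs strong convexity of $f$ only.

**Criterion and output.** The conjectured rate cannot hold uniformly for the fixed point residual. It also fails if each block is averaged only over the iterations that update it. Appendix C.2 gives both examples.

**Limitations.** Theorem 5 assumes $\omega=0$ and does not settle the first $O(\log\log C)$ passes. The optimal cap $\bar\gamma$ depends on $R/\beta$. The low price of a call to $h$ strengthens the lower bound, but the upper bound reflects running time only when $z_k$ can be updated locally, as in §2.3.

## 5 Future work

It remains open whether the factor $d^2$ in Theorem 2 is necessary, and whether $\bar\gamma$ can be chosen adaptively. Another question is how the covering number changes when $h$ is composed with a sparse linear operator.

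## References

- Alacaoglu, A., Fercoq, O., and Cevher, V. (2020). Random extrapolation for primal-dual coordinate descent. *ICML*.
- Allen-Zhu, Z. (2017). Katyusha: the first direct acceleration of stochastic gradient methods. *STOC*.
- Bauschke, H. H. and Combettes, P. L. (2017). *Convex Analysis and Monotone Operator Theory in Hilbert Spaces*. Springer.
- Chen, Y., Lan, G., and Ouyang, Y. (2014). Optimal primal-dual methods for a class of saddle point problems. *SIAM J. Optim.*
- Davis, D. and Yin, W. (2016). Convergence rate analysis of several splitting schemes. In *Splitting Methods in Communication, Imaging, Science, and Engineering*.
- Davis, D. and Yin, W. (2017). A three-operator splitting scheme and its optimization applications. *Set-Valued Var. Anal.*
- Fercoq, O. and Richtárik, P. (2015). Accelerated, parallel, and proximal coordinate descent. *SIAM J. Optim.*
- Guzmán, C. and Nemirovski, A. (2015). On lower complexity bounds for large-scale smooth convex optimization. *J. Complexity*.
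- Hofmann, T., Lucchi, A., Lacoste-Julien, S., and McWilliams, B. (2015). Variance reduced stochastic gradient descent with neighbors. *NIPS*.
- Lan, G. and Zhou, Y. (2018). An optimal randomized incremental gradient method. *Math. Program.*
- Mishchenko, K. and Richtárik, P. (2019). A stochastic decoupling method for minimizing the sum of smooth and non-smooth functions. arXiv:1905.11535.
- Nesterov, Y. (2004). *Introductory Lectures on Convex Optimization*. Kluwer.
- Pedregosa, F., Fatras, K., and Casotto, M. (2019). Proximal splitting meets variance reduction. *AISTATS*. arXiv:1806.07294.
- Salim, A., Condat, L., Mishchenko, K., and Richtárik, P. (2022). Dualize, split, randomize: toward fast nonsmooth optimization algorithms. *J. Optim. Theory Appl.*
- Song, C., Jiang, Y., and Ma, Y. (2020). Variance reduction via accelerated dual averaging for finite-sum optimization. *NeurIPS*.
- Woodworth, B. and Srebro, N. (2016). Tight complexity bounds for optimizing composite objectives. *NIPS*.
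- Zhou, K., Shang, F., and Cheng, J. (2018). A simple stochastic variance reduced algorithm with fast convergence rates. *ICML*.
- Zhou, K., So, A. M.-C., and Cheng, J. (2021). Accelerating perturbed stochastic iterates in asynchronous lock-free optimization. arXiv:2109.15292.

---

# Supplementary material

**Outline.** Appendix A collects basic inequalities. Appendix B proves the upper bounds, and Appendix C the lower bounds.

## Appendix A. Basic definitions and properties

Write $B_f(a,b)=f(a)-f(b)-\langle\nabla f(b),a-b\rangle$. For a random vector, write $\|a\|_{L^2(M)}=(\mathbb E\|a\|_M^2)^{1/2}$. Each iterate takes finitely many values, so all expectations in Appendix B exist.

We use three standard facts.

- A convex $L$-smooth function $\varphi$ satisfies $\frac1{2L}\|\nabla\varphi(a)-\nabla\varphi(b)\|^2\le B_\varphi(a,b)\le\frac L2\|a-b\|^2$ (Nesterov, 2004, Theorem 2.1.5).
- Both $\operatorname{prox}^{D^{-1}}_{\gamma h}$ and $I-\operatorname{prox}^{D^{-1}}_{\gamma h}$ are nonexpansive in $\|\cdot\|_{D^{-1}}$ (Bauschke and Combettes, 2017, Proposition 12.28). The first maps $y_\gamma^\star$ to $x^\star$.
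- If $\zeta_k$ is determined by the end of iteration $k$, orthogonality of martingale increments gives
$$\Big\|\sum_k(\zeta_k-\mathbb E_k\zeta_k)\Big\|^2_{L^2(M)}\le\sum_k\mathbb E\|\zeta_k\|_M^2. \tag{4}$$

**Lemma 1.** *For all $a,b$, with expectations over the index $i$:*

1. $B_f(a,b)\le\frac L2\|a-b\|^2_{D^{-1}}$.
2. $\mathbb E\|\nabla\xi_i(a)-\nabla\xi_i(b)\|^2\le\min\{2LB_f(a,b),\ L\langle\nabla f(a)-\nabla f(b),a-b\rangle\}$.
3. *If $\zeta_i=P_i\zeta_i$, then* $0\le\mathbb E\|\zeta_i-P_iD\,\mathbb E\zeta_i\|^2=\mathbb E\|\zeta_i\|^2-\|\mathbb E\zeta_i\|_D^2$.
4. $\langle\nabla\Delta_f(b),a\rangle\le\Delta_f(b)+\frac L2\|a\|_{D^{-1}}^2$ *and* $\Delta_f(b+a)\le2\Delta_f(b)+L\|a\|_{D^{-1}}^2$.

*Proof.* For part 1, average $B_{\xi_i}(a,b)\le\frac L2\|P_i(a-b)\|^2$. For part 2, average the lower bound on $B_{\xi_i}$, and then symmetrize in $a,b$. Part 3 follows by expanding the square. For part 4, apply part 1 at $b-a$ and use $\Delta_f(b-a)\ge0$. Then apply part 1 at $b+a$. ∎

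The next lemma shows that a good point $\hat x$ for $g$ only has to exist near $\bar z$. The algorithm does not need to know it.

**Lemma 2 (Closing step).** *Let $\bar z\in\operatorname{dom}h$, $\hat x\in\operatorname{dom}g$, $0<\lambda\le1/(2Ld)$ and $\tilde x=\Pi_\lambda(\bar z)$. Put*
$$e=D^{-1}(\hat x-\bar z),\qquad\varepsilon=\Delta_f(\bar z)+\Delta_g(\hat x)+\Delta_h(\bar z),\qquad\mathcal E=2\varepsilon+\|e\|^2/\lambda.$$
*Then, for all $u$,*
$$\mathcal L(\tilde x,u)-\mathcal P^\star\le\mathcal E+\lambda(\|Du\|^2+\|Du^\star\|^2).$$
*Moreover, $\mathcal E+2\lambda d^2\beta^2$ bounds $\mathcal P(\tilde x)-\mathcal P^\star$ if $h$ is $\beta$-Lipschitz, and bounds $\mathcal P(\bar z)-\mathcal P^\star$ if $g$ is.*

*Proof.* Let $a=D^{-1}(\tilde x-\bar z)$. The point $\tilde x$ minimizes $g(x)+\langle\nabla f(\bar z),x\rangle+\|D^{-1}(x-\bar z)\|^2/(2\lambda)$. Also, $B_f(\tilde x,\bar z)\le\frac{Ld}2\|a\|^2\le\|a\|^2/(4\lambda)$. Comparison with $\hat x$ therefore gives
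$$(f+g)(\tilde x)+\frac{\|a\|^2}{4\lambda}\le f(\bar z)+g(\hat x)+\langle\nabla f(\bar z),De\rangle+\frac{\|e\|^2}{2\lambda}.$$
By the Fenchel–Young inequality,
$$\langle\tilde x,u\rangle-h^*(u)\le h(\bar z)+\langle Du,a\rangle\le h(\bar z)+\frac{\|a\|^2}{4\lambda}+\lambda\|Du\|^2.$$
Add these and use $f(\bar z)+g(\hat x)+h(\bar z)=\mathcal P^\star+\varepsilon+\langle s^\star,De\rangle$:
$$\mathcal L(\tilde x,u)-\mathcal P^\star\le\varepsilon+\langle\nabla\Delta_f(\bar z),De\rangle-\langle Du^\star,e\rangle+\frac{\|e\|^2}{2\lambda}+\lambda\|Du\|^2.$$
The second term is at most $\varepsilon+\|e\|^2/(4\lambda)$ by Lemma 1(4). The third is at most $\lambda\|Du^\star\|^2+\|e\|^2/(4\lambda)$. This proves the first claim.

If $h$ is $\beta$-Lipschitz, take the supremum over $\operatorname{dom}h^*$, which lies in the ball of radius $\beta$. If $g$ is $\beta$-Lipschitz, use
$$\Delta_g(\bar z)-\Delta_g(\hat x)\le2\beta d\|e\|\le\|e\|^2/\lambda+\lambda d^2\beta^2.\qquad∎$$

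## Appendix B. Iteration complexity analysis

### B.1 Preliminaries

Let $\delta_k=y_{k+1}-y_k$ and $\tilde v_k=v_k-P_iD\nabla f(x^\star)$. The optimality conditions in (1) provide $[s_k]_B\in\partial g_B([x_k]_B)$, for $B\in T_i$, such that
$$\delta_k=-\gamma\big(\tilde v_k+P_iD(u_k-u^\star)+P_iD(s_k-s^\star)\big). \tag{5}$$
Define
$$F_k=\langle\nabla\Delta_f(z_k),z_k-x^\star\rangle,\qquad U_k=\langle u_k-u^\star,z_k-x^\star\rangle,$$
$$G_k=\mathbb E_k\langle P_iD(s_k-s^\star),x_k-x^\star\rangle.$$

We also use the virtual iterate $\hat x_k=z_k+D\,\mathbb E_k\delta_k$. Its block $B$ equals $\mathbb E_k\big[[x_k]_B\mid B\in T_i\big]$. Write $\Delta_g=\sum_B\Delta_{g_B}$. The subgradient inequality and Jensen's inequality give
$$\Delta_f(z_k)\le F_k,\qquad\Delta_h(z_k)\le U_k,\qquad\Delta_g(\hat x_k)\le\mathbb E_k\sum_{B\in T_i}d_B\Delta_{g_B}([x_k]_B)\le G_k. \tag{6}$$

**Lemma 3 (Master identity).** *Every step (1) satisfies*
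$$\begin{aligned}\mathbb E_k\|y_{k+1}-y_\gamma^\star\|^2={}&\|y_k-y_\gamma^\star\|^2-2\gamma\big(\langle\mathbb E_k\tilde v_k,z_k-x^\star\rangle+G_k+U_k\big)\\&-\mathbb E_k\big[\|\delta_k\|^2+2\gamma\langle\tilde v_k,\delta_k\rangle\big].\end{aligned}$$

*Proof.* On $T_i$ we have $y_{k+1}-y_\gamma^\star=x_k-x^\star+\gamma D(u_k-u^\star)$ and $\delta_k=x_k-z_k$. Substituting (5) in the product with $x_k-x^\star$ gives
$$\begin{aligned}-\tfrac1\gamma\langle\delta_k,y_{k+1}-y_\gamma^\star\rangle={}&\langle\tilde v_k,z_k-x^\star+\delta_k\rangle+\langle P_iD(u_k-u^\star),z_k-x^\star\rangle\\&+\langle P_iD(s_k-s^\star),x_k-x^\star\rangle.\end{aligned}$$
Insert this in
$$\|y_{k+1}-y_\gamma^\star\|^2=\|y_k-y_\gamma^\star\|^2+2\langle\delta_k,y_{k+1}-y_\gamma^\star\rangle-\|\delta_k\|^2,$$
and take expectations using $\mathbb E_kP_iD=I$. ∎

**Lemma 4 (Lyapunov inequality).** *For $\gamma<1/(2L)$, Algorithm 1 satisfies*
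$$\mathbb E_kV_{k+1}\le V_k-\eta\big(\gamma F_k+2\gamma H_k+\mathbb E_k\|\delta_k\|^2\big)-2\gamma(G_k+U_k).$$

*Proof.* With $\zeta_i=\alpha_{i,k}-\nabla\psi_i(x^\star)$,
$$\tilde v_k=\nabla\xi_i(z_k)-\nabla\xi_i(x^\star)-(\zeta_i-P_iD\,\mathbb E_k\zeta_i).$$
Hence $\mathbb E_k\tilde v_k=\nabla\Delta_f(z_k)$, and Lemma 1 gives $\mathbb E_k\|\tilde v_k\|^2\le2L(F_k+2H_k)$. Young's inequality and $(1-\eta)^2=2\gamma L$ then yield
$$-2\gamma\,\mathbb E_k\langle\tilde v_k,\delta_k\rangle\le(1-\eta)\big(\mathbb E_k\|\delta_k\|^2+\gamma F_k+2\gamma H_k\big).$$
Since $\omega$ is convex, $\frac1n\sum_j\|\nabla\psi_j(z_k)-\nabla\psi_j(x^\star)\|^2\le LF_k$. The memory update therefore satisfies
$$\tfrac{2\gamma n}{q}(\mathbb E_kH_{k+1}-H_k)\le\gamma F_k-2\gamma H_k.$$
Combine these two bounds with Lemma 3. ∎

### B.2 Linear convergence: proof of Theorem 3

The hypotheses give $\mu\|z_k-x^\star\|^2\le F_k$ and $\|u_k-u^\star\|^2\le L_hU_k$. Since $y_k-y_\gamma^\star=z_k-x^\star+\gamma D(u_k-u^\star)$, the Cauchy–Schwarz inequality gives
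$$\|y_k-y_\gamma^\star\|^2\le\Big(\sqrt{F_k/\mu}+\gamma d\sqrt{L_hU_k}\Big)^2\le\Big(\frac1{\eta\gamma\mu}+\frac{\gamma d^2L_h}2\Big)(\eta\gamma F_k+2\gamma U_k).$$
The remaining term of $V_k$ equals $\frac n{\eta q}\cdot2\eta\gamma H_k$. Lemma 4 thus implies $\mathbb E_kV_{k+1}\le(1-\rho)V_k$. Nonexpansiveness gives $\|z_t-x^\star\|^2\le d\|y_t-y_\gamma^\star\|^2\le dV_t$. ∎

### B.3 Sublinear convergence: proofs of Theorems 1 and 2

Summing Lemma 4 gives
$$\sum_{k\ge0}\mathbb E\big[\gamma(F_k+G_k+U_k)+\|\delta_k\|^2\big]\le K,\qquad\|y_t-y_0\|_{L^2}\le2\sqrt K. \tag{7}$$
Let
$$r=\sum_{k<t}\mathbb E_k\delta_k=y_t-y_0-\sum_{k<t}(\delta_k-\mathbb E_k\delta_k).$$
By (4) and (7), $\|r\|_{L^2}\le3\sqrt K$, uniformly in $t$.

**The dual half of the gap.** Since $h^*(u_k)=\langle u_k,z_k\rangle-h(z_k)$, every $x\in\operatorname{dom}g$ satisfies
$$\mathcal L(x,u_k)-\mathcal P^\star=\Delta_f(x)+\Delta_g(x)+\Delta_h(z_k)+\langle u_k-u^\star,x-z_k\rangle.$$
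Convexity and nonnegativity give
$$\Delta_f(x)\ge\langle\nabla\Delta_f(z_k),x-z_k\rangle,\qquad\Delta_g(x)\ge\mathbb E_k\langle P_iD(s_k-s^\star),x-x_k\rangle.$$
By (5), it follows that
$$\mathcal P^\star-\mathcal L(x,u_k)\le F_k+G_k+U_k+\tfrac1\gamma\langle\mathbb E_k\delta_k,x-x^\star\rangle.$$
Average over $k$, using concavity in $u$ and Young's inequality. Simultaneously for all $x$,
$$\mathcal P^\star-\mathcal L(x,\bar u_t)\le\frac{Z+\|x-x^\star\|^2}{\gamma t},\qquad Z=\gamma\sum_{k<t}(F_k+G_k+U_k)+\frac{\|r\|^2}4. \tag{8}$$
Here $Z$ does not depend on $x$, and $\mathbb EZ\le13K/4$.

**Proof of Theorem 1.** Apply Lemma 2 with $\bar z=\bar z_t$, $\hat x=\frac1t\sum_{k<t}\hat x_k$ and $\lambda=\gamma/t$. This is allowed because $t\ge d$. We have $e=r/t$, and (6)–(7) give $\mathbb E\varepsilon\le K/(\gamma t)$. Hence $\mathbb E\mathcal E\le11K/(\gamma t)$, which proves the objective bounds. For the gap bound, add (8), take the supremum over $\mathcal C$, and then take expectations. ∎

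**Proof of Theorem 2.** We first control how far the stored blocks lag behind $z_k$. Let $e_k=x_{k-1}-z_k$, which is known before $i_k$ is drawn. By (1),
$$x_k-z_k=(I-P_{i_k})e_k+\delta_k,\qquad x_k-x_{k-1}=\delta_k-P_{i_k}e_k. \tag{9}$$
Thus $e_{k+1}=(I-P_{i_k})e_k+(y_{k+1}-z_{k+1})-(y_k-z_k)$. Put $\epsilon_k=\|e_k\|_{L^2(D^{-1})}$. Nonexpansiveness of $I-\operatorname{prox}^{D^{-1}}_{\gamma h}$ gives
$$\epsilon_{k+1}\le\sqrt{1-1/d}\;\epsilon_k+\|\delta_k\|_{L^2}.$$
The sequence $((1-1/d)^{j/2})_{j\ge0}$ has sum at most $2d$ and sum of squares $d$. Also, $\epsilon_0^2+\sum_k\mathbb E\|\delta_k\|^2\le K'$. Young's convolution inequality and Cauchy–Schwarz therefore give
$$\sum_k\epsilon_k^2\le4d^2K',\qquad\epsilon_k^2\le dK'. \tag{10}$$

Next let $r'=tD^{-1}(\bar x_t-\bar z_t)$. We have $\sum_{k<t}(x_k-z_k)=\sum_{k<t}e_k+x_{t-1}-x_{-1}$. Summing the second identity in (9) then shows that
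$$r'=y_t-y_0-\sum_{k<t}(P_{i_k}-D^{-1})e_k-(I-D^{-1})(x_{t-1}-x_{-1}).$$
By (4) and (10), the martingale sum has $L^2$ norm at most $2d\sqrt{K'}$. The vector $x_{t-1}-x_{-1}=e_t-e_0+z_t-z_0$ has $L^2$ norm at most $\sqrt d(\sqrt d+3)\sqrt{K'}$. Hence $\|r'\|_{L^2}\le8d\sqrt{K'}$.

We now bound the function values. Lemma 1(4) gives $\Delta_f(x_k)\le2F_k+L\|x_k-z_k\|_{D^{-1}}^2$. The two terms in the first identity of (9) have disjoint supports, so $\sum_k\mathbb E\|x_k-z_k\|^2_{D^{-1}}\le5d^2K'$. For $\Phi=\sum_B(d_B-1)\Delta_{g_B}$, the definition of $x_k$ and (6) give
$$\mathbb E_k[\Delta_g(x_k)+\Phi(x_k)]\le\Phi(x_{k-1})+G_k.$$
Summing these bounds and using convexity,
$$\mathbb E[\Delta_f(\bar x_t)+\Delta_g(\bar x_t)+\Delta_h(\bar z_t)]\le\frac{2K+\frac52d^2K'}{\gamma t}+\frac{(d-1)\Delta_g(x_{-1})}t.$$

Finally, the Fenchel–Young inequality gives
$$\mathcal L(\bar x_t,u)-\mathcal P^\star\le\Delta_f(\bar x_t)+\Delta_g(\bar x_t)+\Delta_h(\bar z_t)+\tfrac1t\langle D(u-u^\star),r'\rangle.$$
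The last term is at most $(\frac12\|r'\|^2+\gamma^2\|Du\|^2+\gamma^2\|Du^\star\|^2)/(\gamma t)$. The supremum over $\operatorname{dom}h^*$ gives the objective bound. Adding (8) gives the gap bound, since $2+\frac52+32+\frac{13}4<40$. ∎

### B.4 Accelerated convergence: proof of Theorem 4

**Lemma 5 (One epoch).** *For epoch $\ell$ of Algorithm 2, with $\gamma=\gamma_\ell$,*
$$\begin{aligned}&\mathbb E\Big[\|y_{\ell m}-y_\gamma^\star\|^2+2A_\ell\Delta_f(w_\ell)+\sum_{k\in I_\ell}\big(2\gamma(G_k+U_k)+\tfrac14\|\delta_k\|^2\big)\Big]\\&\qquad\le\mathbb E\big[\|y_{(\ell-1)m}-y_\gamma^\star\|^2+2A_{\ell-1}\Delta_f(w_{\ell-1})\big].\end{aligned}$$

*Proof.* Write $w=w_{\ell-1}$ and $b=\nabla\Delta_f(w)$. With all sums over $I_\ell$, let
$$Y=\sum\delta_k,\qquad Q=\sum\mathbb E\|\delta_k\|^2,\qquad\bar\Delta=\tfrac1m\sum\Delta_f(\phi_k),\qquad\bar B=\tfrac1m\sum B_f(w,\phi_k).$$

*Coupling.* We have $\mathbb E_k\tilde v_k=\nabla\Delta_f(\phi_k)$ and $m\gamma(z_k-\phi_k)=A_{\ell-1}(\phi_k-w)$. Convexity gives $\langle\nabla\Delta_f(\phi_k),\phi_k-x^\star\rangle\ge\Delta_f(\phi_k)$. Therefore
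$$\gamma\sum\langle\mathbb E_k\tilde v_k,z_k-x^\star\rangle\ge A_\ell\bar\Delta-A_{\ell-1}\Delta_f(w)+A_{\ell-1}\bar B. \tag{11}$$

*Noise.* Write $\tilde v_k=\zeta_k+P_iDb$, where $\zeta_k=\nabla\xi_i(\phi_k)-\nabla\xi_i(w)$. By Lemma 1,
$$\|\nabla\Delta_f(\phi_k)-b\|_D^2\le\mathbb E_k\|\zeta_k\|^2\le2LB_f(w,\phi_k). \tag{12}$$
Young's inequality gives
$$-2\gamma\sum\mathbb E\langle\tilde v_k,\delta_k\rangle\le-2\gamma\,\mathbb E\langle b,DY\rangle+\tfrac14Q+8mL\gamma^2\,\mathbb E\bar B. \tag{13}$$

*Snapshot.* The point $w_\ell$ is the average of the points $\phi_k+\gamma DY/A_\ell$. Convexity, Lemma 1(1) and (12) give
$$\begin{aligned}2A_\ell\Delta_f(w_\ell)&\le2A_\ell\bar\Delta+2\gamma\langle b,DY\rangle+2\gamma\sqrt{2L\bar B}\,\|Y\|_D+\frac{L\gamma^2}{A_\ell}\|Y\|_D^2\\&\le2A_\ell\bar\Delta+2\gamma\langle b,DY\rangle+32mL\gamma^2\bar B+\frac{\|Y\|_D^2}{8m}.\end{aligned}\tag{14}$$
The second line uses Young's inequality and $L\gamma^2/A_\ell\le1/(16m)$.

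Split $Y$ into $\sum\mathbb E_k\delta_k$ and a martingale sum. Lemma 1(3) and (4) give $\|Y\|_{L^2(D)}\le\sqrt{mQ}+\sqrt{dQ}\le2\sqrt{mQ}$. The last term of (14) thus has expectation at most $Q/2$.

Now sum Lemma 3 over the epoch and apply (11), (13) and (14). The terms in $\bar\Delta$ and $\langle b,DY\rangle$ cancel. The coefficient of $Q$ is $-1+\frac14+\frac12=-\frac14$. The coefficient of $\mathbb E\bar B$ is $40mL\gamma^2-2A_{\ell-1}$, which is nonpositive by (2). ∎

**Changing the step size.** Set $\gamma_0=\gamma_1$, and let $\gamma^{(k)}$ be the step size at iteration $k$. Define $N_\ell\ge0$ by
$$N_\ell^2=\mathbb E\Big[\|y_{\ell m}-y_{\gamma_\ell}^\star\|^2+2A_\ell\Delta_f(w_\ell)+\sum_{k<\ell m}\big(2\gamma^{(k)}(G_k+U_k)+\tfrac14\|\delta_k\|^2\big)\Big].$$
Between epochs, the reference point moves by $(\gamma_\ell-\gamma_{\ell-1})Du^\star$. Lemma 5 and the triangle inequality give
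$$N_\ell\le N_{\ell-1}+(\gamma_\ell-\gamma_{\ell-1})\Lambda.$$
Lemma 1(1) and nonexpansiveness give $N_0^2\le(1+A_0L)\|y_0-y_{\gamma_1}^\star\|^2$, and $A_0L\le1/20$. Put $N=\sqrt{21/20}\,(R+\gamma_S\Lambda)$. Then $N_\ell+(\gamma_S-\gamma_\ell)\Lambda\le N$ for $0\le\ell\le S$. In particular,
$$N_S\le N,\qquad\|y_{\ell m}-y_{\gamma_S}^\star\|_{L^2}\le N,\qquad\sum_{k<t}\mathbb E\|\delta_k\|^2\le4N^2. \tag{15}$$

**The output.** Summation by parts gives
$$W:=\sum_{k<t}\gamma^{(k)}\delta_k=\gamma_1(y_t-y_0)+\sum_{\ell=2}^S(\gamma_\ell-\gamma_{\ell-1})(y_t-y_{(\ell-1)m}),$$
so $\|W\|_{L^2}\le2\gamma_SN$.

Let $\hat x$ be the average of the $\hat x_k$ with the same weights as $\bar z$. Apply Lemma 2 with $\lambda=\gamma_S^2/A_S\le1/(20Ld)$. In its notation,
$$A_Se=\gamma_1\mathbb E_0\delta_0+W-\sum_{k<t}\gamma^{(k)}(\delta_k-\mathbb E_k\delta_k).$$
By (4) and (15), $\|e\|_{L^2}\le6\gamma_SN/A_S$.

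The snapshot recursion gives $w_S=\bar z+DW/A_S$. Using Lemma 1(4), (6) and $A_0=\gamma_1$,
$$\mathbb E\varepsilon\le\mathbb E\Big[2\Delta_f(w_S)+\frac2{A_S}\sum_{k<t}\gamma^{(k)}(G_k+U_k)\Big]+\frac{4Ld\gamma_S^2N^2}{A_S^2}\le\frac{6N^2}{5A_S}.$$
Hence $\mathbb E\mathcal E\le(\frac{12}5+36)N^2/A_S$. By Lemma 2, each error in Theorem 4 is at most
$$\frac{41(R+\gamma_S\Lambda)^2+2\gamma_S^2\Lambda^2}{A_S}. \tag{16}$$

**Growth of the weights.** Let $j=\lceil S/2\rceil$. If $\gamma_j=\bar\gamma$, then $A_S\ge\bar\gamma t/2$ and $\gamma_S^2/A_S\le2\bar\gamma/t$.

Otherwise, the numbers $b_\ell=20LA_\ell/m$ satisfy $b_0=m^{-2}$ and $b_\ell=b_{\ell-1}+\sqrt{b_{\ell-1}}$ for $1\le\ell\le j$. Since $b_\ell\ge\sqrt{b_{\ell-1}}$, we have $b_{\ell_0}\ge1/4$ at $\ell_0=\lceil\log_2\log_2(4m)\rceil\le S/4$. For $\ell_0<\ell\le j$,
$$\sqrt{b_\ell}-\sqrt{b_{\ell-1}}=\Big(1+\sqrt{1+b_{\ell-1}^{-1/2}}\Big)^{-1}\ge\frac13.$$
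Thus $\sqrt{b_S}\ge S/12$, and
$$\frac1{A_S}\le\frac{2880\,mL}{t^2},\qquad\frac{\gamma_S^2}{A_S}\le\frac{\bar\gamma}{\sqrt{20mLA_S}}\le\frac{12\bar\gamma}t.$$
In both cases, (16) gives the claimed rate. ∎

### B.5 Sampling from a fractional cover: proof of Theorem 5(a)

Let $\theta$ solve (3), and set
$$\nu_i=1+\lfloor\theta_iC/\tau\rfloor,\qquad m=\sum_i\nu_i,\qquad\pi_i=\nu_i/m.$$
Then $m\le\sum_ic_i\nu_i\le2C$. The covering constraints give $d\le m\tau/C\le m$. Since $\pi_i\ge1/m$, we may take $L=mL_\psi/n$.

An iteration with index $i$ costs at most $4c_i$. An epoch, including its full gradient, therefore has expected cost at most $9C$. The closing step costs at most $2C$. So $S=\lfloor t/(11C)\rfloor$ epochs fit the budget, and this $S$ satisfies the condition of Theorem 4.

Take $y_0=0$, $\Lambda=d\beta$ and $\bar\gamma=R/\Lambda$. The expected error is
$$\lesssim\frac{LR^2}{mS^2}+\frac{d\beta R}{mS}\le\frac{L_\psi R^2}{nS^2}+\frac{\tau\beta R}{CS}\lesssim\mathcal R(t).\qquad∎$$

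## Appendix C. Lower bounds

### C.1 Proof of Theorem 5(b)

We construct one random instance for each term of $\mathcal R(t)$. The notation in this subsection is local.

A *chain* of length $k$ is a uniformly random orthonormal family $v_1,\dots,v_k$ in $\mathbb R^{p_0}$. Put
$$a=k^{-1/2},\qquad\vartheta=\frac a{4k},\qquad x^l=\langle v_l,x\rangle,\qquad x^0=a,\qquad W(x)=2\|x\|-2.$$
Let $x^\circ=a\sum_lv_l$, a unit vector. Chain indices $l$ always range over $1,\dots,k$. Call $x$ *$j$-blind* if $\|x\|>4$, or if $|x^l|\le\vartheta/8$ for all $l>j$.

**The non-smooth chain.** Define
$$\mathcal G_j(x)=\max\Big\{W(x),\ a\sum_{l\le j,\ l\text{ odd}}(x^{l-1}-x^l-\vartheta)_+\Big\},$$
and define $\mathcal H_j$ in the same way with even $l$. The summands involve disjoint pairs of orthonormal vectors. The second argument of the maximum is therefore $1$-Lipschitz and at most $1+\|x\|$. So $\mathcal G_j,\mathcal H_j$ are convex, nonnegative and $2$-Lipschitz. They vanish at $x^\circ$ and equal $W$ when $\|x\|\ge3$.

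Let $x$ be $j$-blind. We need two properties.

- If $j$ is odd, then $\mathcal G_k=\mathcal G_j$ near $x$. Indeed, either both equal $W$, or every omitted summand has $l-1>j$ and vanishes near $x$. A local minimizer of a convex function is global, so if $x$ is the output of a proximal call to $\mathcal G_j$, it is also the output of that call to $\mathcal G_k$. The same holds for $\mathcal H$ when $j$ is even.
- If $j<k$, then $(\mathcal G_k+\mathcal H_k)(x)\ge1/(2k)$. This is clear if $\|x\|>4$. Otherwise, telescoping gives the lower bound $a(a-x^k-k\vartheta)\ge a^2/2$.

**The smooth chain.** Define
$$\mathcal F_j(y)=\max\Big\{0,\ W(y),\ \max_{l\le j}(a-l\vartheta-y^l)\Big\},\qquad\Psi_j(x)=\min_y\Big\{\tfrac\vartheta{16}\mathcal F_j(y)+\tfrac12\|x-y\|^2\Big\}.$$
The Moreau envelope $\Psi_j$ is convex, $1$-smooth and nonnegative, and it vanishes at $x^\circ$. Since $\mathcal F_j$ is $2$-Lipschitz, the minimizing $y$ is within $\vartheta/8$ of $x$, and $\Psi_j\ge\frac\vartheta{16}(\mathcal F_j-\vartheta/8)$.

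Again let $x$ be $j$-blind.

- We have $\mathcal F_k=\mathcal F_{j+1}$ on the ball of radius $\vartheta/4$ around $x$. Indeed, either both equal $W$ there, or the affine piece $j+1$ dominates all later pieces. Hence $\Psi_k$ and $\Psi_{j+1}$ have the same value and gradient at $x$.
- If $j<k$, then $\mathcal F_k(x)\ge a-k\vartheta-\vartheta/8$. Therefore $\Psi_k(x)\ge a\vartheta/32=1/(128k^2)$.

**Instance I.** By linear programming duality for (3), there are $\sigma_B\ge0$ with
$$\sum_B\sigma_B^2=1,\qquad\sum_{B\in T_i}\sigma_B^2\le c_i/\tau\quad\text{for all }i.$$
Give each block with $\sigma_B>0$ an independent chain of length $k=\lceil8t/\tau\rceil\le9t/\tau$. Set $\psi_i=0$ and, summing over these blocks,
$$g(x)=\sum_B\frac{\beta R\sigma_B^2}2\,\mathcal G^B_k\Big(\frac{[x]_B}{R\sigma_B}\Big),\qquad h(x)=\sum_B\frac{\beta R\sigma_B^2}2\,\mathcal H^B_k\Big(\frac{[x]_B}{R\sigma_B}\Big).$$
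The term of $h$ on block $B$ is $\beta\sigma_B$-Lipschitz, so $h$ is $\beta$-Lipschitz.

**Instance II.** For each $i$, reserve $p_0$ coordinates $x^{(i)}$ inside a block of $T_i$, disjoint for different $i$. Give them independent chains of length $k=\lceil4t/C\rceil\le5t/C$. Set $g=h=0$, $\sigma_i^2=c_i/C$, and
$$\psi_i(x)=L_\psi R^2\sigma_i^2\,\Psi^i_k\Big(\frac{x^{(i)}}{R\sigma_i}\Big).$$

Both instances have minimum $0$, attained at a point of norm $R$. Unused coordinates play no role.

**What the algorithm can learn.** Simulate the oracles, keeping for each chain a counter $j$ that starts at $0$. The vectors $v_l$ with $l\le j$ are regarded as revealed.

- In Instance I, a call involving $g_B$ raises the counter of $B$ to the least odd integer $\ge j$ and is answered with $\mathcal G_j$. A call to $h$ raises every counter to the least even integer $\ge j$ and is answered with $\mathcal H_j$. We test whether the rescaled answers are $j$-blind.
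- In Instance II, a call to $\psi_i$ first tests whether the rescaled query is $j$-blind. It then increases that counter by one and is answered with $\Psi_j$.

Stop the simulation before its cost exceeds $2t$. If the algorithm terminates before this, also test its rescaled output on every chain.

Each tested point is a function of the algorithm's random seed and the revealed vectors. Given these, an unrevealed vector is uniform on the unit sphere of a subspace of dimension at least $p_0-k$. For a tested point with $\|x\|\le4$, Chebyshev's inequality gives
$$\Pr(|x^l|>\vartheta/8)\le\frac{1024}{\vartheta^2(p_0-k)}.$$
There are at most $2t$ calls, so the number of tests is bounded independently of $p_0$. For large $p_0$, all tests succeed with probability at least $3/4$. On that event, all simulated answers are the true answers.

By Markov's inequality, the true run costs at most $2t$ with probability at least $1/2$. Both events therefore hold with probability at least $1/4$. We bound the error on their intersection.

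**Counting.** In Instance I, let $N_B$ be the number of calls involving $g_B$. The final counter of $B$ is at most $2N_B$, and $\sum_B\sigma_B^2N_B\le2t/\tau$. The blocks with $2N_B\ge k$ thus have total weight $\sum\sigma_B^2\le1/2$. The remaining blocks contribute an error of at least
$$\frac{\beta R}{8k}\ge\frac{\tau\beta R}{72\,t}.$$

In Instance II, let $N_i$ be the number of calls to $\psi_i$. Then $\sum_i\sigma_i^2N_i\le2t/C$, so the indices with $N_i\ge k$ have total weight at most $1/2$. The error is at least
$$\frac{L_\psi R^2}{256\,nk^2}\ge\frac{C^2L_\psi R^2}{6400\,nt^2}.$$

For each instance, some fixed choice of the chains gives an expected error of at least a quarter of the displayed bound. The larger of the two bounds is $\gtrsim\mathcal R(t)$. ∎

### C.2 Two examples

**The residual.** This is the standard rotation example; see Davis and Yin (2016). Let $n=1$ and $f=0$, and let $g,h$ be the indicators of two lines through the origin of $\mathbb R^2$ at angle $\varphi$. Step (1) rotates $y_k$ by $\varphi$ and scales it by $\cos\varphi$, so $\|\delta_k\|=\sin\varphi\cos^k\varphi\,\|y_0\|$. For $\sin^2\varphi=1/(t+1)$, this gives $\min_{k\le t}\|\delta_k\|\gtrsim\|y_0\|/\sqrt{t+1}$.

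**Averaging only the computed values.** Fix $t\ge2$. Take $n=p=2$, $T_i=\{\{i\}\}$, $\omega=0$, $\psi_i(x)=[x]_i/t$ and $h(x)=|[x]_1-[x]_2|$. Let $g$ be the indicator of $\mathbb R_+^2$. Run Algorithm 1 with $L=1/3$, $\gamma=1$, $y_0=(2,2)$ and exact memory terms. With $x^\star=u^\star=0$, we have $V_0=8$ for every $t$.

Let $\sigma_k=1$ if $i_k=1$ and $\sigma_k=-1$ otherwise. Let $b_k=[y_k]_1-[y_k]_2$. By induction on $k<t$, we have $|b_k|\le2/t$, both coordinates of $z_k$ equal a number $\zeta_k\ge2-k/t$, and
$$b_{k+1}=\frac{b_k}2-\frac{\sigma_k}t,\qquad\zeta_{k+1}=\zeta_k-\frac{\sigma_kb_k}4-\frac1{2t}.$$
The value computed at iteration $k$ is $\chi_k=\zeta_k-\sigma_kb_k/2-1/t$. Thus $\chi_k=2-k/(2t)+M_k+O(1/t)$, where $M_k=-\frac14\sum_{j<k}\sigma_jb_j$ and $\mathbb EM_k^2\le1/(4t)$.

Let $\bar\sigma$ be the mean of the signs. Average the $\chi_k$ separately for each block, using any value for a block never updated. The two averages differ by at least
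$$\frac2t\Big|\sum_{k<t}(\sigma_k-\bar\sigma)\chi_k\Big|.$$
The drift contributes $-\sum_k\sigma_k(k-\frac{t-1}2)/(2t)$ to the sum. By Khintchine's inequality, this has expected absolute value $\gtrsim\sqrt t$. The other terms contribute $O(1)$ in expected absolute value, by (4) and Cauchy–Schwarz. Since $\mathcal P\ge h$ and $\mathcal P^\star=0$, this output has expected error $\gtrsim1/\sqrt t$ for large $t$.
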